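\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\title[Bodies of constant width in an annulus]{A short proof of Bonnesen's conjecture on bodies of constant width in an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrot and Lucardesi proved that, among planar bodies of given constant width and given inradius, a certain Reuleaux polygon has least area, as Bonnesen had conjectured. We give a short and self-contained proof of their theorem. It deals directly with the support function of an arbitrary body, with no approximation by polygons, and so it also shows that the optimal body is unique up to rigid motions.
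\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Blaschke \cite{Bla} and Lebesgue \cite{Le}, no planar body of constant width has smaller area than the Reuleaux triangle of the same width. We refer to \cite{CG,MMO} for the general theory of these bodies. Recall that a \emph{Reuleaux polygon} is a body of constant width bounded by finitely many circular arcs, its \emph{sides}, whose radius equals the width. It is \emph{regular} if its sides have equal length.

The question becomes more delicate when the inradius is also prescribed. Let the width be $1$. The incircle and the circumcircle are then concentric, and their radii $r$ and $R$ satisfy $r+R=1$ and $1-1/\sqrt3\le r\le 1/2$, the last value being reached only by the disk. The problem is to determine
\begin{equation}\label{pb}
\A(r):=\min\big\{|\Omega|\ :\ \Omega\subset\mathbb R^2 \text{ has constant width $1$ and inradius $r$}\big\}.
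\end{equation}
Bonnesen conjectured the form of the solution in \cite{BF}, and Mayer \cite{Ma} outlined an argument for it (see the account in \cite{CG}). The first complete proof, and the only one known to us, is due to Henrot and Lucardesi \cite{HL}. The purpose of this paper is to give a simpler one.

To state the result, fix $1-1/\sqrt3\le r<1/2$ and set
$$
R:=1-r,\qquad \ell:=2\arccos\frac1{2R}=2\arctan\sqrt{4R^2-1}\in(0,\pi/3].
$$
There is exactly one way of writing
\begin{equation}\label{Nh}
\pi=(2N-1)\ell+2h,\qquad N\ge1 \text{ an integer},\quad 0<h\le\ell .
\end{equation}
The regular Reuleaux $(2N+1)$-gon has inradius $r_{2N+1}=1-1/\big(2\cos\frac{\pi}{4N+2}\big)$. Thus $h=\ell$ means that $r=r_{2N+1}$, and $h<\ell$ means that $N\ge2$ and $r_{2N-1}<r<r_{2N+1}$. For $0\le t\le\ell$ we put, as in \cite{HL},
$$
a=a(t):=2\arcsin(R\sin t),\qquad b=b(t):=t+\frac{\ell-a}2,
$$
\begin{equation}\label{F}
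F(r,t):=R^2\sin t\cos t+\frac{a-\sin a}2+R\Big(\cos\frac a2-R\cos t\Big)\sin(t+\ell)+b-\sin b .
\end{equation}

\begin{theorem}[The optimal body]\label{thm}
Let $1-1/\sqrt3\le r<1/2$. Up to rigid motions, problem \eqref{pb} has exactly one solution $\Omega(r)$.

If $r=r_{2N+1}$, then $\Omega(r)$ is the regular Reuleaux $(2N+1)$-gon and $\A(r)=(2N+1)F(r,0)$.

If $r_{2N-1}<r<r_{2N+1}$, then $\A(r)=(2N-2)F(r,0)+F(r,h)$, and $\Omega(r)$ is a Reuleaux polygon with $2N+1$ sides such that:
\begin{itemize}
\item[i)] one side misses the incircle, and the other $2N$ are tangent to it;
\item[ii)] the exceptional side has length $a(h)$ and joins two points of the circumcircle; the opposite vertex lies in the open annulus, and two sides of length $b(h)$ join it to the circumcircle;
\item[iii)] each of the remaining $2N-2$ sides has length $\ell$ and joins two points of the circumcircle.
\end{itemize}
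\end{theorem}

Except for uniqueness, this is \cite[Theorem 1.2]{HL}. There uniqueness is obtained among Reuleaux polygons, and the general case is left open.

\begin{remark}[Relation to earlier work]
The proof in \cite{HL} computes the shape derivative of the area along Blaschke's deformations of Reuleaux polygons, classifies the polygons that these deformations cannot improve, proves by a chain of trigonometric and polynomial estimates that $F(r,\cdot)$ is concave, solves a finite-dimensional problem, and concludes by density.

We keep two of its ideas: the use of Blaschke's deformation (see also \cite{Bla,KM,Bo}), and the concavity of $F$. The simplification comes from cutting the support function at its contacts with the two circles. Only two kinds of pieces can then occur, and the way they are arranged plays no role. Their contribution to the area is given by twice the area $D$ of a single triangle. The convexity of $D$, which is equivalent to the concavity of $F$, takes a few lines, and the effect of Blaschke's deformation follows from the classical formula for the area of a quadrilateral in terms of its diagonals. In place of density we use a bang-bang argument, of the kind applied to the Blaschke--Lebesgue problem by Ghandehari \cite{Gh} and Harrell \cite{Ha}. No result of these papers is used.
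\end{remark}

The paper is organized as follows. In Section \ref{sec-prel} we restate the problem in terms of support functions and introduce the two kinds of pieces. In Section \ref{sec-free} we show that an optimal body has no other pieces. In Section \ref{sec-proof} we add up their contributions and prove Theorem \ref{thm}.

\section{Preliminaries and building blocks}\label{sec-prel}

This section contains the notation and the explicit computations. We identify $\mathbb R^2$ with $\mathbb C$, and write $P\cdot Q=\operatorname{Re}(\bar PQ)$ and $P\times Q=\operatorname{Im}(\bar PQ)$. We also set $\delta:=R-\frac12=\frac12-r$.

\subsection{Support functions}
We need the following classical facts, see \cite{BF,MMO}. A $2\pi$-periodic continuous function $p$ is the support function of a compact convex set $\Omega$ if and only if $p''+p\ge0$ in the sense of distributions, and then $|\Omega|=\frac12\int_0^{2\pi}(p^2-p'^2)$. Where $p$ is differentiable, the boundary point with outer normal $e^{i\theta}$ is $(p+ip')e^{i\theta}$. A body of constant width $1$ has diameter $1$.

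Write $p=\frac12+u$. It follows that bodies of constant width $1$ correspond to functions $u\in C^{1,1}(\mathbb R)$ such that
\begin{equation}\label{adm}
u(\theta+\pi)=-u(\theta),\qquad f:=u''+u\in[-\tfrac12,\tfrac12]\quad\text{a.e.},
\end{equation}
and that
\begin{equation}\label{area}
|\Omega|=\frac\pi2-E(u),\qquad\text{where}\quad E(u;I):=\int_I\Big(u'^2-u^2+\frac14\Big)\de\theta,\quad E(u):=E(u;[0,\pi]).
\end{equation}
Translating the variable $\theta$ rotates the body, and so does changing $u$ into $-u$.

Let $\U$ be the set of functions that satisfy \eqref{adm} and $\max|u|=\delta$. The corresponding bodies lie between the disks of radii $r$ and $R$ centered at the origin. Every competitor in \eqref{pb}, with the origin at its incenter, has $\min u=-\delta$, so that $u\in\U$. We shall therefore maximize $E$ on $\U$, and check at the end that the optimal body has inradius exactly $r$.

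\subsection{Polygonal functions}
We call a $C^{1,1}$ function $u$ \emph{polygonal} on $[\alpha,\beta]$ if $f=u''+u$ is a step function there with values $\pm\frac12$. The jump points $\theta_1<\dots<\theta_m$ of $f$ in $(\alpha,\beta)$ are the \emph{switches}. Put $\theta_0=\alpha$ and $\theta_{m+1}=\beta$. Changing $u$ into $-u$ if necessary, we always assume that $f=-\frac12$ on $(\theta_0,\theta_1)$. Then there are points $P_0,\dots,P_m$ such that
\begin{equation}\label{piece}
u(\theta)=P_k\cdot e^{i\theta}+f,\qquad f=\tfrac12(-1)^{k+1}\qquad\text{on }(\theta_k,\theta_{k+1}).
\end{equation}
On this interval $(u+iu')e^{i\theta}=P_k+fe^{i\theta}$. Hence a function of the form \eqref{piece} is $C^1$ if and only if
\begin{equation}\label{link}
P_k-P_{k-1}=(-1)^ke^{i\theta_k},\qquad k=1,\dots,m.
\end{equation}
If $u$ comes from a body $\Omega$, the boundary points with normals $\pm e^{i\theta}$ are $P_k+(f\pm\frac12)e^{i\theta}$. So $P_k$ is a vertex of $\Omega$, and opposite to it lies an arc of the unit circle centered at $P_k$, of length $\theta_{k+1}-\theta_k$. For $0<k<m$ this arc joins $P_{k-1}$ to $P_{k+1}$.

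\begin{lemma}\label{lem-energy}
If $u$ is polygonal on $[\alpha,\beta]$, then
$$
E(u;[\alpha,\beta])=\big[(u+f)u'\big]_\alpha^\beta+\sum_{k=1}^m P_k\times P_{k-1}.
$$
\end{lemma}
\begin{proof}
Between switches, $\big((u+f)u'\big)'=u'^2+(f+u)(f-u)$ is the integrand of $E$. By \eqref{link}, the switch $\theta_k$ contributes $(-1)^ku'(\theta_k)=(-1)^ke^{i\theta_k}\times P_k=P_k\times P_{k-1}$.
\end{proof}

\subsection{A convex function}
For $0\le t\le\pi/2$, let $\rho=\rho(t)$ be the positive root of $\rho^2+2R\rho\cos t+R^2=1$. Then
\begin{equation}\label{tri}
R+\rho e^{it}=e^{i\varphi},\qquad \rho+Re^{it}=e^{i\psi},\qquad \varphi+\psi=t,
\end{equation}
where $\varphi,\psi\in[0,t]$ are two angles of the triangle with sides $R$, $\rho$, $1$. The function $\rho$ is strictly increasing, with $\rho(0)=r$ and $\rho(\ell)=R$, and $\varphi=\psi=\ell/2$ when $t=\ell$. Twice the area of this triangle is
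$$
D(t):=R\rho\sin t=R\sin\varphi .
$$
We use this definition for $0\le t\le\ell$, and extend $D$ continuously to $[0,\infty)$ by the rule $D(t+\ell)=D(t)+D(\ell)$.

\begin{lemma}\label{lem-D}
For all $s,t>0$ we have $D(t)>rR\,t$ and $D(s)+D(t)\le D(s+t)$. The second inequality is strict if $s,t\in(0,\ell)$.
\end{lemma}
\begin{proof}
Put $x=R\cos\varphi$. Since $\rho^2=1+R^2-2x$, the number $x$ decreases from $R$ to $\frac12$ as $t$ goes from $0$ to $\ell$. From $t=\arg(e^{i\varphi}-R)$ we get $\mathrm dt/\mathrm d\varphi=(1-x)/\rho^2$, hence
$$
D'(t)=\frac{x\rho^2}{1-x}=2x-(1-R^2)\frac{x}{1-x}.
$$
The derivative of the right-hand side in $x$ is $2-(1-R^2)/(1-x)^2\le2-\frac23\cdot4<0$. Thus $D$ is strictly convex on $[0,\ell]$, with $D(0)=0$ and $D'(0)=rR$. This gives the first inequality.

For the second we may assume $s,t\in(0,\ell)$. Move $s$ and $t$ apart, keeping their sum fixed, until one of them reaches $0$ or $\ell$. By convexity $D(s)+D(t)$ strictly increases, and its final value is $D(s+t)$.
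\end{proof}

\subsection{Swings and dips}
For $0<t\le\ell$, define on $[-t,t]$
$$
U_t(\theta):=\begin{cases}\frac12-\rho\cos\theta&\text{if }|\theta|\le\psi,\\[2pt]
R\cos(t-|\theta|)-\frac12&\text{if }\psi\le|\theta|\le t.\end{cases}
$$
By \eqref{link} and \eqref{tri}, this function is polygonal, with switches $\pm\psi$ and vertices $Re^{-it}$, $-\rho$, $Re^{it}$. It is even, its derivative vanishes at $0$ and $\pm t$, and it increases on $[0,t]$ from $\frac12-\rho\ge-\delta$ to $\delta$. Lemma \ref{lem-energy} gives $E(U_t;[-t,t])=2D(t)$.

\begin{definition}
A \emph{swing} is a translate of $\pm U_\ell|_{[0,\ell]}$. For $0<t<\ell$, a \emph{dip of parameter $t$} is a translate of $\pm U_t$.
\end{definition}

A swing has length $\ell$, joins one of the values $\pm\delta$ to the other, and contributes $D(\ell)$ to $E$. A dip has length $2t$, returns to its initial value, and contributes $2D(t)$. The function $U_\ell$ consists of two swings. Dips correspond to the clusters of \cite{HL}.

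In view of \eqref{Nh}, we obtain a function $u_r\in\U$ by taking $U_h$ on $[-h,h]$, continuing with $2N-1$ swings on $[h,\pi-h]$, and extending by $u_r(\theta+\pi)=-u_r(\theta)$. It satisfies
\begin{equation}\label{Er}
E(u_r)=(2N-1)D(\ell)+2D(h)=D(\ell)+2D\Big(\frac{\pi-\ell}2\Big).
\end{equation}
We denote the corresponding body by $\Omega(r)$.

\section{Free intervals}\label{sec-free}

By the Arzel\`a--Ascoli theorem $\U$ is compact in $C^1$, so $E$ attains its maximum on $\U$. Throughout this section $u$ is a maximizer. We describe it away from the annulus constraint.

\begin{definition}
A \emph{free interval} is a connected component of $\{|u|<\delta\}$.
\end{definition}

Since $|u|$ is $\pi$-periodic and attains the value $\delta$, a free interval has length at most $\pi$.

\begin{proposition}\label{prop-free}
On the closure of each free interval, $u$ is a swing or a dip.
\end{proposition}

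The proof rests on two lemmas. In both we modify $u$ on a compact subinterval $J$ of a free interval, and on its translates by multiples of $\pi$ as \eqref{adm} requires. If the new function satisfies \eqref{adm} and is uniformly close to $u$, it still belongs to $\U$.

\begin{lemma}\label{lem-bang}
The function $u$ is polygonal on every compact subinterval $J=[\alpha,\beta]$ of a free interval.
\end{lemma}
\begin{proof}
Let $G=\{g\in L^\infty(J):|f+g|\le\frac12\}$. We claim that
\begin{equation}\label{first}
g\in G\setminus\{0\},\quad \int_Jg\cos=\int_Jg\sin=0\qquad\Longrightarrow\qquad\int_Jgu>0 .
\end{equation}
Indeed, for such a $g$ the function $v(\theta)=\int_\alpha^\theta g(s)\sin(\theta-s)\de s$ solves $v''+v=g$, and $v=v'=0$ at both ends of $J$. Thus $u+\epsilon v\in\U$ for small $\epsilon>0$, and
$$
0\ge E(u+\epsilon v)-E(u)=-2\epsilon\int_Jgu+\epsilon^2\int_J(v'^2-v^2).
$$
The last integral is positive by Wirtinger's inequality, because $|J|<\pi$. This proves \eqref{first}. In particular $f\not\equiv0$ on $J$, for otherwise \eqref{first} would apply to some $g$ and to $-g$.

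By \eqref{first}, the convex set $\{(\int g\cos,\int g\sin,\int gu):g\in G\}\subset\mathbb R^3$, which contains $0$, misses the half-line $\{(0,0,s):s<0\}$. Separating the two by a plane, we find $(\lambda_1,\lambda_2,\lambda_3)\ne0$ with $\lambda_3\ge0$ such that
$$
y:=\lambda_1\cos+\lambda_2\sin+\lambda_3u\qquad\text{satisfies}\qquad\int_Jgy\ge0\quad\text{for all }g\in G.
$$
The choice $g=-\frac12\sgn y-f$ shows that $f=-\frac12\sgn y$ a.e.\ on $\{y\ne0\}$. It remains to see that $y$ has finitely many zeros.

We have $y''+y=\lambda_3f$, and $y\not\equiv0$ because $f\not\equiv0$. The Lipschitz function $y'^2+y^2+\lambda_3|y|$ has derivative $\lambda_3y'(2f+\sgn y)$. This vanishes a.e., since $y'=0$ a.e.\ on $\{y=0\}$. So that function is a positive constant, and all zeros of $y$ are simple.
\end{proof}

\begin{lemma}\label{lem-two}
A free interval contains at most two switches.
\end{lemma}
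\begin{proof}
Otherwise it has a compact subinterval $J$ with exactly three switches $\theta_1<\theta_2<\theta_3$. Let $P_0,\dots,P_3$ be the vertices, and put
$$
e_k=e^{i\theta_k},\qquad s=\frac{\theta_3-\theta_1}2\in\Big(0,\frac\pi2\Big),\qquad Z=P_0-P_3=e_1-e_2+e_3 .
$$
The oriented angle from $P_2-P_0=e_2-e_1$ to $P_1-P_3=e_3-e_2$ is $s$, and the scalar product of these vectors is $\frac12(1-|Z|^2)$. Therefore $|Z|<1$ and
\begin{equation}\label{quad}
\sum_{k=1}^3P_k\times P_{k-1}-P_3\times P_0=(P_2-P_0)\times(P_1-P_3)=\frac{1-|Z|^2}2\,\tan s .
\end{equation}
We shall increase $s$ while keeping $P_0$ and $P_3$ fixed. This is Blaschke's deformation.

First we check that $s<\pi/3$. The body has diameter $1$, so $|e_2-e_1|\le1$ and $|e_3-e_2|\le1$. Hence $\theta_2-\theta_1$ and $\theta_3-\theta_2$ are at most $\pi/3$. If $\theta_2-\theta_1=\pi/3$, then $P_0P_1P_2$ is an equilateral triangle of side $1$ in the disk of radius $R\le1/\sqrt3$, so it is inscribed in that disk. Then $P_1=-Re^{i\theta}$ for $\theta=(\theta_1+\theta_2)/2$, and $u(\theta)=-\delta$, which is impossible in a free interval.

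Now consider the identity
\begin{equation}\label{close}
Z+e^{i\theta_2}=e_1+e_3=2\cos s\;e^{i(\theta_1+\theta_3)/2}.
\end{equation}
Since $2\cos s>1$, we have $Z\ne0$. Moreover $\theta_2$ is not a local minimum point of $\theta\mapsto|Z+e^{i\theta}|$, because the only local minimum value is $1-|Z|$. So an arbitrarily small change of $\theta_2$ decreases the modulus of the left-hand side. With $Z$ fixed, \eqref{close} then defines new angles $\theta_1,\theta_3$, close to the old ones, with a larger $s$.

Starting from the same $P_0$, formulas \eqref{piece} and \eqref{link} give a new polygonal function with the same $P_3$. It is uniformly close to $u$ and equals $u$ near the ends of $J$, so it defines an element of $\U$. By Lemma \ref{lem-energy} and \eqref{quad}, it has a larger $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-free}]
We may assume that the free interval is $(-t,t)$, with $0<t\le\pi/2$. By the two lemmas, $u$ is polygonal on $[-t,t]$ with $m\le2$ switches. At each end $|u|=\delta$ and $u'=0$, and the one-sided derivative $u''=f-u$ has the sign of $f$. As $|u|\le\delta$, the signs of $u$ and $f$ must be opposite there. With the convention \eqref{piece}, this gives
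$$
P_0=Re^{-it},\qquad P_m=(-1)^mRe^{it}.
$$
In particular $m\ne0$.

If $m=1$, then $e^{i\theta_1}=P_0-P_1=2R\cos t$. Hence $\theta_1=0$, $2t=\ell$, and $u$ is a swing.

If $m=2$, then $P_1$ is at distance $1$ from both points $Re^{\pm it}$, so it is real. Moreover $-P_1=\cos\theta_2-R\cos t>0$, since $|\theta_2|<t$. Comparing \eqref{link} with \eqref{tri}, we find $P_1=-\rho(t)$ and $\theta_2=-\theta_1=\psi$. Finally $u(0)=\frac12-\rho(t)>-\delta$ gives $\rho(t)<R$, that is, $t<\ell$. So $u=U_t$ is a dip.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

We first show that $u_r$ is the only maximizer, and then read off the properties of $\Omega(r)$.

\medskip
\textit{Step 1. Optimality and uniqueness.}
Let $u$ maximize $E$ on $\U$, and translate $\theta$ so that $u(0)=\delta$. By Proposition \ref{prop-free}, $[0,\pi]$ is made up of finitely many swings, at most countably many dips, of parameters $t_j$, and the contact set $\{|u|=\delta\}$, of measure $\mu$. On the contact set $u'=0$, so the integrand of $E$ equals $\frac14-\delta^2=rR$.

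Between two points where $u$ takes the values $\delta$ and $-\delta$ there is a free interval with opposite end values, that is, a swing. Since $u(\pi)=-u(0)$, the number of swings is therefore odd, say $2n+1$. Adding up lengths, we get
$$
\frac{\pi-\ell}2=n\ell+\sum_jt_j+\frac\mu2 .
$$
Lemma \ref{lem-D}, the continuity of $D$ and \eqref{Er} now yield
$$
E(u)=D(\ell)+2\Big(D(n\ell)+\sum_jD(t_j)+rR\,\frac\mu2\Big)\le D(\ell)+2D\Big(\frac{\pi-\ell}2\Big)=E(u_r),
$$
with strict inequality if $\mu>0$ or if there are at least two dips. As $u$ is a maximizer, $\mu=0$ and there is at most one dip. By \eqref{Nh}, either $h=\ell$ and there are $2N+1$ swings and no dip, or $h<\ell$ and there are $2N-1$ swings and one dip of parameter $h$. In both cases $u$ is a translate of $u_r$.

\medskip
\textit{Step 2. The inradius.}
The body $\Omega(r)$ contains the disk of radius $r$ centered at the origin. The function $u_r$ has two consecutive swings (if $N=1$, then $h=\ell$). So for some $\theta$ it equals $-\delta$ at $\theta-\ell$, $\theta+\ell$ and $\theta+\pi$. If a disk of center $c$ and radius $r'$ lies in $\Omega(r)$, then $c\cdot\nu+r'\le r$ for each of the three corresponding normals $\nu$. Their sum with the positive weights $1$, $1$, $2\cos\ell$ is zero, whence $r'\le r$.

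Thus $\Omega(r)$ has inradius $r$. By \eqref{area} and Step 1, it is the unique solution of \eqref{pb} up to rigid motions.

\medskip
\textit{Step 3. The sides.}
Take $\rho$ and $\psi$ at $t=h$. By \eqref{tri}, $\sin\psi=R\sin h$, so $2\psi=a(h)$. Modulo $\pi$, the switches of $u_r$ are $\pm\psi$ and the midpoints of the $2N-1$ swings in $[h,\pi-h]$. They bound $2N+1$ intervals: $(-\psi,\psi)$, of length $a(h)$; its two neighbors, of length $h-\psi+\ell/2=b(h)$; and $2N-2$ intervals of length $\ell$. Each interval gives a vertex and an opposite side of that length, which joins the vertices of the two neighboring intervals.

If $h=\ell$, all sides have length $\ell$ and $\Omega(r)$ is regular. Let $h<\ell$. The vertex of $(-\psi,\psi)$ is $-\rho$, with $r<\rho<R$, and its side is at distance $1-\rho>r$ from the origin. Every other interval contains a point where $|u_r|=\delta$, so its vertex lies on the circumcircle and its side is tangent to the incircle. This proves i), ii) and iii).

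\medskip
\textit{Step 4. The area.}
By \eqref{area} and \eqref{Er},
\begin{equation}\label{final}
\A(r)=\frac\pi2-(2N-1)D(\ell)-2D(h).
\end{equation}
It remains to express this through $F$. For $0\le t\le\ell$ we have $a=2\psi$ and $b=\varphi+\ell/2$, and \eqref{tri} gives $\cos\psi-R\cos t=\rho$ and
\begin{align*}
\tfrac12\sin a&=R\sin t\,(\rho+R\cos t)=D(t)+R^2\sin t\cos t,\\
\sin b&=\operatorname{Im}\big[(R+\rho e^{it})(R+Re^{i\ell})\big]=D(t)+D(\ell)+R\rho\sin(t+\ell).
\end{align*}
Substituting in \eqref{F}, we obtain $F(r,t)=t+\frac\ell2-2D(t)-D(\ell)$. By \eqref{Nh}, the right-hand side of \eqref{final} is therefore $(2N-2)F(r,0)+F(r,h)$. When $h=\ell$ this equals $(2N+1)F(r,0)$. The proof is complete. \qed

\begin{remark}
A body of constant width $1$ and inradius $r'>r$ can be translated so that $\max|u|=\delta$. By Step 1 its area exceeds $\A(r)$. Hence $\A$ is strictly increasing, as was observed numerically in \cite{HL}.
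\end{remark}

\begin{thebibliography}{99}

\bibitem{Bla} W. Blaschke, \emph{Konvexe Bereiche gegebener konstanter Breite und kleinsten Inhalts}, Math. Ann. \textbf{76} (1915), 504--513.

\bibitem{Bo} B. Bogosel, \emph{New variational arguments regarding the Blaschke--Lebesgue theorem}, arXiv:2412.13808.

\bibitem{BF} T. Bonnesen, W. Fenchel, \emph{Theorie der konvexen K\"orper}, Springer, Berlin, 1934.

\bibitem{CG} G. D. Chakerian, H. Groemer, \emph{Convex bodies of constant width}, in: Convexity and its Applications, Birkh\"auser, Basel, 1983, 49--96.

\bibitem{Gh} M. Ghandehari, \emph{An optimal control formulation of the Blaschke--Lebesgue theorem}, J. Math. Anal. Appl. \textbf{200} (1996), 322--331.

\bibitem{Ha} E. M. Harrell II, \emph{A direct proof of a theorem of Blaschke and Lebesgue}, J. Geom. Anal. \textbf{12} (2002), 81--88.

\bibitem{HL} A. Henrot, I. Lucardesi, \emph{Body of constant width with minimal area in a given annulus}, J. \'Ec. polytech. Math. \textbf{8} (2021), 415--438; arXiv:2004.10865.

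\bibitem{KM} Y. S. Kupitz, H. Martini, \emph{On the isoperimetric inequalities for Reuleaux polygons}, J. Geom. \textbf{68} (2000), 171--191.

\bibitem{Le} H. Lebesgue, \emph{Sur le probl\`eme des isop\'erim\`etres et sur les domaines de largeur constante}, Bull. Soc. Math. France, C. R. (1914), 72--76.

\bibitem{MMO} H. Martini, L. Montejano, D. Oliveros, \emph{Bodies of Constant Width}, Birkh\"auser, Cham, 2019.

\bibitem{Ma} A. E. Mayer, \emph{\"Uber Gleichdicke kleinsten Fl\"acheninhalts}, Anz. Akad. Wiss. Wien (1934).

\end{thebibliography}

\end{document}
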